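\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{jarai}{J\'arai's theorem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}

\title{A short counting proof that the sandpile measure\\ exists on every transient graph}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
J\'arai proved that the stationary measures of the Abelian sandpile have an infinite-volume limit on a class of transient transitive graphs. We give an elementary proof that works on every transient graph. Exchanging heights for arrows, one vertex at a time, writes each cylinder probability as a fixed linear combination of bounded increasing functions of the volume. The proof uses no burning bijection, no Wilson algorithm and no infinite spanning forest. In particular, it removes the one-end hypothesis of the earlier general constructions when the graph is transient.
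\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an infinite, connected, locally finite simple graph. For finite $\Lambda\subset V$, the \emph{wired graph} $G_\Lambda$ is obtained by identifying $V\setminus\Lambda$ to a single vertex, the sink, and deleting the loops at the sink. Let $\nu_\Lambda$ be the stationary distribution of the Abelian sandpile on $G_\Lambda$; it is described explicitly in Section~\ref{sec:facts}. An \emph{exhaustion} is an increasing sequence of finite sets $V_n$ with union $V$. We say that \emph{the sandpile measure exists} on $G$ if there is a probability measure $\nu$ on $\prod_{x\in V}\{0,\dots,\deg(x)-1\}$ such that $\nu_{V_n}\to\nu$ weakly along every exhaustion.

The main theorem of \cite{Jar} (Theorem~10 in the arXiv version) is the following.

\begin{jarai}
Suppose that
\begin{enumerate}
\item[(i)] $G$ is vertex-transitive;
\item[(ii)] two independent simple random walks started at the same vertex intersect infinitely often with probability $0$;
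\item[(iii)] almost surely, each component of the wired uniform spanning forest (WSF) of $G$ has one end;
\item[(iv)] every bounded harmonic function on $G$ is constant.
\end{enumerate}
Then the sandpile measure exists on $G$.
\end{jarai}

\paragraph{Previous work.}
Infinite-volume limits were constructed on regular trees by Maes, Redig and Saada \cite{MRS}, and on $\Z^d$, $d\ge2$, by Athreya and J\'arai \cite{AJ}; see also \cite{JR}. J\'arai's proof uses the burning bijection of Majumdar and Dhar \cite{MD}, Wilson's algorithm, and fluctuation estimates for the length of loop-erased random walk.

The simplest and most general earlier proof that we know is due to J\'arai and Werning \cite[Theorem~3]{JW}, who showed that (iii) alone suffices. To study the heights on a finite set $Q$, they construct a two-phase burning bijection adapted to $Q$. They identify the set left unburnt by the first phase with the set of descendants of $Q$ in a uniform spanning tree, and decompose according to this set. They pass to the limit using the convergence of uniform spanning trees to the WSF, with (iii) ensuring that the set of descendants stays finite. Gamlin and J\'arai \cite{GJ} later constructed a burning bijection in infinite volume, also under (iii). Some hypothesis is needed, since the limit is not unique on ladder graphs \cite{JL}.

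\paragraph{What is new.}
We give a direct counting proof of a stronger statement than J\'arai's.

\begin{theorem}\label{thm:main}
The sandpile measure exists on every transient graph.
\end{theorem}

This contains J\'arai's theorem. Indeed, on a recurrent graph each of two walks visits every vertex almost surely, so (ii) implies transience. Hypotheses (i), (iii) and (iv) are not needed. Theorem~\ref{thm:main} also contains the result for regular trees and arbitrary exhaustions \cite[Theorem~11]{Jar}, which required a separate argument there.

To our knowledge, Theorem~\ref{thm:main} is new for general transient graphs, on which (iii) can fail (for example, attach an infinite path to a vertex of $\Z^3$). Open question~1 of \cite{Jar} asks what conditions guarantee a unique limit. For transient graphs, the answer is that none is needed.

The whole proof is Section~\ref{sec:proof}. Its only inputs are three classical facts about finite graphs, stated in Section~\ref{sec:facts}. Compared with \cite{JW}, the bijection is replaced by a count at a single vertex. The convergence theorem for spanning trees and the tightness argument are replaced by the convergence of bounded increasing sequences. As a result, the proof applies to a graph such as $\Z^d$, $d\ge3$, without the one-end theorems of \cite{Pem,BLPS}.

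Section~\ref{sec:oneend} is not needed for Theorem~\ref{thm:main}. It shows that the same counting formula gives the rest of the J\'arai--Werning theorem, which concerns recurrent graphs. Thus all three convergence theorems proved in \cite{Jar} are recovered.

\paragraph{Sources of the ideas.}
Treating $Q$ separately from its complement is the idea of \cite{JW}. Lemma~\ref{lem:exchange} is a one-vertex form of the counting principle behind the burning bijection \cite{MD}. It was suggested by the equivalence of the linear threshold and live-edge models, due to Kempe, Kleinberg and Tardos \cite{KKT}. When $Q$ is a single vertex, formula \eqref{eq:marginal} below is equivalent to Priezzhev's formula for height probabilities \cite{Pri}. The product formula \eqref{eq:ratio} is familiar from the theory of loop-erased walk \cite[Chapter~9]{LL}.

\section{Three classical facts}\label{sec:facts}

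Write $x\sim y$ for adjacency in $G$, $\deg(x)$ for the degree in $G$, and $\deg_A(x)$ for the number of neighbours of $x$ in a set $A$. Let $\Lambda\subset V$ be finite. Let $\Delta_\Lambda$ be the $\Lambda\times\Lambda$ matrix with $\deg(x)$ on the diagonal, $-1$ at adjacent pairs and $0$ elsewhere. Put $Z(\Lambda)=\det\Delta_\Lambda$, with $Z(\emptyset)=1$.

\paragraph{The stationary measure.}
A configuration $\eta\in\prod_{x\in\Lambda}\{0,\dots,\deg(x)-1\}$ is \emph{recurrent} if and only if there is no nonempty $A\subset\Lambda$ with $\eta(x)<\deg_A(x)$ for all $x\in A$. The measure $\nu_\Lambda$ is uniform on the recurrent configurations \cite{Dhar,MD}. This description is also the starting point of \cite{Jar,JW}. A proof that uses no bijection is in \cite[Section~2 and Lemma~4.2]{HLMPPW}.

\paragraph{The matrix-tree theorem.}
A \emph{forest on $\Lambda$} is a choice, for each $x\in\Lambda$, of an arrow from $x$ to one of its neighbours in $G$, such that there is no directed cycle. (Two opposite arrows count as a cycle.) Let $\cF(\Lambda)$ be the set of forests on $\Lambda$. These are the spanning trees of $G_\Lambda$, oriented towards the sink, so $|\cF(\Lambda)|=Z(\Lambda)$.

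\paragraph{The Green function.}
For $x\in\Lambda$, let $g_\Lambda(x)$ be $1/\deg(x)$ times the expected number of visits to $x$ by simple random walk started at $x$ and killed on leaving $\Lambda$. It is nondecreasing in $\Lambda$, and it is bounded in $\Lambda$ if $G$ is transient. We have $\Delta_\Lambda=D(I-P)$, where $D$ is the diagonal matrix of degrees and $P$ is the transition matrix of the killed walk. Hence $g_\Lambda(x)=\Delta_\Lambda^{-1}(x,x)$, which equals $Z(\Lambda\setminus\{x\})/Z(\Lambda)$ by Cramer's rule. For a $k$-element set $K=\{x_1,\dots,x_k\}\subset\Lambda$, telescoping gives
\begin{equation}\label{eq:ratio}
\frac{Z(\Lambda\setminus K)}{Z(\Lambda)}
=\prod_{i=1}^k g_{\Lambda\setminus\{x_1,\dots,x_{i-1}\}}(x_i).
\end{equation}
So, for fixed $K$, this ratio is nondecreasing in $\Lambda\supset K$, and it is bounded if $G$ is transient.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

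\subsection*{Step 1. Heights can be exchanged for arrows}

A \emph{labelling} of $\Lambda$ gives each $x\in\Lambda$ either a height in $\{0,\dots,\deg(x)-1\}$ or an arrow to one of its $\deg(x)$ neighbours. Say that a set $A\subset\Lambda$ \emph{blocks} $x$ if
\[
x\text{ has a height less than }\deg_A(x),
\qquad\text{or}\qquad
x\text{ has an arrow pointing into }A.
\]
If $A$ blocks $x$, then so does every larger set. A nonempty set is \emph{forbidden} if it blocks each of its own vertices. A labelling is \emph{allowed} if it has no forbidden set. The allowed labellings by heights alone are the recurrent configurations. The allowed labellings by arrows alone are the forests.

\begin{lemma}\label{lem:exchange}
Let $K\subset\Lambda$, and fix any labels on $\Lambda\setminus K$. There are as many allowed completions with heights on $K$ as with arrows on $K$.
\end{lemma}

\begin{proof}
It suffices to treat $K=\{x\}$. The general case follows by changing the type of label at one vertex at a time, summing over the labels at the other vertices of $K$.

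If some subset of $\Lambda\setminus\{x\}$ is forbidden, both counts are zero. Otherwise, let $U$ be the union of all sets $A\subset\Lambda$ that block every vertex of $A\setminus\{x\}$. Then $U$ does not depend on the label at $x$, contains $x$, and blocks every vertex of $U\setminus\{x\}$. If $U$ blocks $x$, then $U$ is forbidden. Conversely, if there is a forbidden set, it contains $x$ and lies in $U$, so $U$ blocks $x$. The labelling is therefore allowed exactly when $U$ does not block $x$. This holds for $\deg(x)-\deg_U(x)$ heights, and for the same number of arrows.
\end{proof}

Taking $K=\Lambda$ shows that there are $Z(\Lambda)$ recurrent configurations.

\subsection*{Step 2. A formula for the marginals}

Fix a finite set $Q\subset V$ and heights $\sigma$ on $Q$. Let $\partial Q$ be the set of vertices outside $Q$ that have a neighbour in $Q$. From now on, $\Lambda\supset Q\cup\partial Q$.

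By Lemma~\ref{lem:exchange}, the number of recurrent $\eta$ with $\eta|_Q=\sigma$ equals the number of arrow configurations $F$ on $\Lambda\setminus Q$ for which $(\sigma,F)$ is allowed. A directed cycle is a forbidden set, so only forests $F\in\cF(\Lambda\setminus Q)$ contribute.

Given such a forest, follow its arrows from $y\in\Lambda$ until they reach $Q$ or leave $\Lambda$. Let $r_F(y)$ be the vertex of $Q$ reached in the first case, and put $r_F(y)=\infty$ in the second. In particular, $r_F(y)=y$ for $y\in Q$.

\begin{lemma}\label{lem:roots}
For $F\in\cF(\Lambda\setminus Q)$, the labelling $(\sigma,F)$ is allowed if and only if
\begin{equation}\label{eq:test}
\text{every nonempty }B\subset Q\text{ contains an }x\text{ with }\
\sigma(x)\ge\#\{y\sim x: r_F(y)\in B\}.
\end{equation}
\end{lemma}

\begin{proof}
For nonempty $B\subset Q$, let $A_B=\{y\in\Lambda:r_F(y)\in B\}$. This set meets $Q$ in $B$ and blocks each of its vertices outside $Q$. So \eqref{eq:test} says exactly that no $A_B$ is forbidden.

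Now suppose that some set $A$ is forbidden. Arrows starting in $A\setminus Q$ point into $A$, so following them leads to $B:=A\cap Q$. Hence $B\ne\emptyset$ and $A\subset A_B$. It follows that $A_B$ blocks every vertex of $B$, so $A_B$ is forbidden too.
\end{proof}

Condition \eqref{eq:test} involves $F$ and $\Lambda$ only through $r_F|_{\partial Q}$. Its indicator is therefore a function $\varphi_\sigma$ on the finite set $(Q\cup\{\infty\})^{\partial Q}$, and this function does not depend on $\Lambda$. We have shown that
\begin{equation}\label{eq:marginal}
\nu_\Lambda(\eta|_Q=\sigma)
=\frac1{Z(\Lambda)}\sum_{F\in\cF(\Lambda\setminus Q)}\varphi_\sigma\bigl(r_F|_{\partial Q}\bigr).
\end{equation}

\subsection*{Step 3. Monotone convergence}

Since $\one\{r(y)=\infty\}=1-\sum_{x\in Q}\one\{r(y)=x\}$, every function of $r\in(Q\cup\{\infty\})^{\partial Q}$ is a linear combination of the indicators $\one\{r|_S=\rho\}$, where $S\subset\partial Q$ (possibly empty) and $\rho:S\to Q$. Apply this to $\varphi_\sigma$. Then \eqref{eq:marginal} becomes a finite linear combination, with coefficients independent of $\Lambda$, of the numbers
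\[
m_\Lambda(\rho)=\frac{\#\{F\in\cF(\Lambda\setminus Q): r_F|_S=\rho\}}{Z(\Lambda)}.
\]
Each of these is at most $Z(\Lambda\setminus Q)/Z(\Lambda)$, which is bounded in $\Lambda$ by \eqref{eq:ratio} and transience.

We claim that $m_\Lambda(\rho)$ is also nondecreasing in $\Lambda$. To see this, classify the forests by their paths from $S$ to $Q$. Let $\cH$ be the set of pairs $(W,H)$ such that $W$ is finite, $S\subset W\subset V\setminus Q$, $H\in\cF(W)$, the arrows of $H$ lead from each $y\in S$ to $\rho(y)$, and every vertex of $W$ lies on one of these paths. The set $\cH$ does not depend on $\Lambda$.

A forest $F\in\cF(\Lambda\setminus Q)$ satisfies $r_F|_S=\rho$ if and only if it extends $H$ for some $(W,H)\in\cH$ with $W\subset\Lambda$, and this pair is then unique. The arrows of $H$ lead from every vertex of $W$ to $Q$, so no directed cycle in an extension of $H$ to $\Lambda\setminus Q$ can meet $W$. The forests extending $H$ are therefore obtained by adding an arbitrary forest on $\Lambda\setminus(Q\cup W)$. Hence
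\[
m_\Lambda(\rho)=\sum_{(W,H)\in\cH:\ W\subset\Lambda}
\frac{Z(\Lambda\setminus(Q\cup W))}{Z(\Lambda)}.
\]
Enlarging $\Lambda$ adds nonnegative terms to this sum and, by \eqref{eq:ratio}, decreases none of the existing terms. This proves the claim.

An exhaustion $(V_n)$ eventually contains any given finite set, so $m_{V_n}(\rho)\to\sup_\Lambda m_\Lambda(\rho)<\infty$. Thus, for all $Q$ and $\sigma$, the probability $\nu_{V_n}(\eta|_Q=\sigma)$ converges to a limit that does not depend on the exhaustion. For each $Q$ there are finitely many $\sigma$, so the limits form a consistent family of probability distributions. By Kolmogorov's extension theorem they are the marginals of a probability measure $\nu$, and $\nu_{V_n}\to\nu$ weakly. \qed

\section{Complement: graphs with one-ended forests}\label{sec:oneend}

Steps 1 and 2 did not use transience. They also give the following known result, which covers recurrent graphs such as $\Z^2$ and contains \cite[Theorem~7]{Jar}.

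\begin{theorem}[J\'arai and Werning \cite{JW}]
If every component of the WSF of $G$ has one end almost surely, then the sandpile measure exists on $G$.
\end{theorem}

Here we need the theorem that defines the WSF \cite{Pem,BLPS}. Along any exhaustion, the uniform spanning tree $T_n$ of $G_{V_n}$, viewed as a random subset of $E$, converges in law to a spanning forest $\omega$ of $G$ whose components are all infinite. The law of $\omega$ does not depend on the exhaustion. The one-end hypothesis says that each vertex starts exactly one \emph{ray}, or infinite self-avoiding path, in $\omega$.

\begin{proof}
Fix $Q$ and $\sigma$. Let $\Phi=\sum_\tau\varphi_\tau$, summed over all height configurations $\tau$ on $Q$, and put $\psi_\sigma=\varphi_\sigma/\Phi$, with $0/0=0$. By Lemma~\ref{lem:exchange} with $K=Q$, each $F\in\cF(V_n\setminus Q)$ extends to exactly $\Phi(r_F|_{\partial Q})$ forests on $V_n$. So \eqref{eq:marginal} can be written as
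\[
\nu_{V_n}(\eta|_Q=\sigma)=\mathbb E\,\psi_\sigma(r_n).
\]
Here, for $y\in\partial Q$, $r_n(y)$ is the first vertex of $Q$ on the path in $T_n$ from $y$ to the sink, or $\infty$ if there is none. Define $r_\omega(y)$ in the same way, using the ray from $y$ in $\omega$.

By Skorokhod's representation theorem, we may assume that $T_n\to\omega$ edge by edge, almost surely. For $x\in Q$, let $e_x$ be the first edge of the ray from $x$, and let $P_x$ be the component of $x$ in $\omega\setminus\{e_x\}$. This set is finite, since otherwise K\"onig's lemma would give a second ray from $x$. Thus $P_x$ spans a finite subtree, joined to the rest of $\omega$ only by $e_x$.

For large $n$, we have $P_x\subset V_n$, and $T_n$ agrees with $\omega$ on all edges meeting $P_x$. The same subtree is then joined to the rest of $T_n$ only by $e_x$. If $y\in P_x$, the path from $y$ to the sink in $T_n$ and the ray from $y$ in $\omega$ both visit $x$, and they agree until they do. If $y\notin P_x$, neither visits $x$. Applying this to each $x\in Q$ gives $r_n=r_\omega$ for all large $n$.

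By bounded convergence, $\nu_{V_n}(\eta|_Q=\sigma)\to\mathbb E\,\psi_\sigma(r_\omega)$, which does not depend on the exhaustion. We conclude as in Step~3.
\end{proof}

\end{document}
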